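# Generic expansions by a reduct: a short proof from Kim's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Elbée constructed the generic expansion $TS$ of a theory $T$ by a submodel of a pregeometric reduct. For a modular reduct satisfying an extra hypothesis (A), he proved that this expansion preserves NSOP₁, and he computed its Kim-independence. We give short proofs of both theorems. Preservation follows from Kim's lemma and the modular law, without the independence theorem. A final section shows that (A) can be dropped.

## 1. Introduction

Let $T$ be an $L$-theory and $T_0$ its reduct to $L_0\subseteq L$. Write $\operatorname{acl}$ for algebraic closure in $T$ and $\operatorname{cl}$ for algebraic closure in $T_0$. The terms *closed*, *independent tuple* and *basis* refer to $\operatorname{cl}$. Let $L_S=L\cup\{S\}$. Let $T_S$ be the theory of pairs $(M,P)$, where $M\models T$ and the interpretation $P$ of $S$ is an $L_0$-substructure satisfying $T_0$.

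We assume throughout the hypotheses of [D].

- **(H1)** $T$ is model complete.
- **(H2)** $T_0$ is model complete, and $\operatorname{cl}(X)\models T_0$ for every infinite $X$.
- **(H3)** $\operatorname{cl}$ satisfies exchange.
- **(H4)** For every $L$-formula $\varphi(x,y)$ there is an $L$-formula $\theta_\varphi(y)$ such that, for $b\in M\models T$, we have $M\models\theta_\varphi(b)$ iff $\varphi(x,b)$ has a solution independent over $M$ in some $N\succ M$.

A formula is *algebraic in $t$* if its number of solutions in $t$ has a finite bound independent of the other variables. For $x=x^0x^1$, such a formula $\tau(t,x,y)$ is *strict in $x^1$* if $\tau(t,a,b)$ has no solution in $\operatorname{cl}(a^0b)$ whenever $a^1$ is independent over $a^0b$.

Let $TS$ be $T_S$ together with all sentences

$$\forall y\Big(\theta_\varphi(y)\to\exists x\Big(\varphi(x,y)\wedge x^0\subseteq S\wedge\bigwedge_{i<k}\forall t\,\big(\tau_i(t,x,y)\to t\notin S\big)\Big)\Big),$$

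where $x=x^0x^1$ and the $\tau_i$ are $L_0$-formulas algebraic in $t$ and strict in $x^1$.

An extension $(M,P)\subseteq(N,Q)$ is *strong* if $Q$ and $M$ are independent over $P$ in the pregeometry.

**Theorem 1.**

1. Every model of $T_S$ has a strong extension that is a model of $TS$.
2. Every model of $TS$ is existentially closed in each strong extension that is a model of $T_S$.

Put $X+Y=\operatorname{cl}(X\cup Y)$ and $S(X)=S\cap X$. The pregeometry is *modular* if any two closed sets are independent over their intersection. Closed sets then satisfy the **modular law**

$$(X+Y)\cap Z=X+(Y\cap Z)\qquad\text{whenever }X\subseteq Z.$$

In this case every extension is strong, so Theorem 1 makes $TS$ the model companion of $T_S$.

Write $\perp$ for Kim-independence in $T$. An incomplete theory is called NSOP₁ if all its completions are.

**Theorem 2.** Suppose that $\operatorname{cl}$ is modular and $T$ is NSOP₁. Then $TS$ is NSOP₁. Tuples $a,b$ are Kim-independent in $TS$ over a model $M$ iff

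$$a\perp_M b\quad\text{and}\quad S(A+B)=S(A)+S(B),\tag{W}$$

where $A=\operatorname{acl}(Ma)$ and $B=\operatorname{acl}(Mb)$.

### Previous results

Theorem 1 is due to d'Elbée [D, Theorem 1.5]. It generalises the generic predicate of Chatzidakis and Pillay [CP]. D'Elbée also proved Theorem 2 [D, Theorem 4.1] under the following additional hypothesis, written here in lattice form.

**(A)** If $X,Y,Z$ are $\operatorname{acl}$-closed sets containing $M\models T$, with $X\perp_M Y$ and $Z\perp_M XY$, then
$$\operatorname{acl}(XY)\cap\big(\operatorname{acl}(XZ)+\operatorname{acl}(YZ)\big)=X+Y.$$

His proof checks that (W) satisfies the axiomatic criteria of Chernikov–Ramsey [CR] and Kaplan–Ramsey [KR]. This takes separate arguments for monotonicity, strong finite character, the independence theorem and witnessing [D, §3]. The longest of these, the independence theorem, rests on the strengthened independence theorem of Kruckman and Ramsey [KrR, Theorem 2.21].

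Kruckman, Tran and Walsberg [KTW] later proved an NSOP₁ preservation theorem for interpolative fusions, which recovers examples such as ACFG. It assumes a stable base theory and a further strengthening of the independence theorem.

### What is new

- **Existence (§2).** We prove Theorem 1(2) by embedding the whole extension into an elementary extension. This removes the normal form for formulas, the auxiliary parameter bases and the three-way case analysis in [D].
- **Preservation (§§3–4).** We show directly that a type is consistent along a coheir sequence iff (W) holds. This one statement gives both NSOP₁ and the description of Kim-independence. We verify no independence axioms for (W), and we use no independence theorem in $T$ or $TS$. These sections prove [D, Theorem 4.1] in full.
- **Removal of (A) (§5).** Hypothesis (A) enters only in Lemma 6, which concerns $T$ alone. We reprove that lemma without (A). Only this strengthening uses results from [KrR].

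The proof of Theorem 1(1), the choice of basis and strict formulas in Theorem 1(2), and Lemma 4 follow ideas of [D]. We include their proofs and use no result of [D]. For another NSOP₁ transfer argument that works directly with coheirs, see [DKN].

## 2. Proof of Theorem 1

A finite model of $T_S$ has $P=M$ and no proper extensions, and the theorem is trivial for it. So we assume that models are infinite. By (H2), a pair $(M,P)$ with $M\models T$ is then a model of $T_S$ iff $P$ is infinite and closed.

Recall that independence in a pregeometry is symmetric. Also, if $X$ and $Y$ are independent over $Z$, then

$$\operatorname{cl}(XZ)\cap\operatorname{cl}(YZW)=\operatorname{cl}(ZW)\qquad\text{for all }W\subseteq X.\tag{1}$$

An extension $(M,P)\subseteq(N,Q)$ is strong iff tuples from $M$ independent over $P$ stay independent over $Q$. So strong extensions are closed under composition and unions of chains. Elementary extensions are strong, because independence over $S$ is expressed by a set of $L_S$-formulas.

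**Part 1.** Let $(M,P)\models T_S$, and take an axiom and a tuple $b$ with $M\models\theta_\varphi(b)$. Choose $N\succ M$ containing a solution $a=a^0a^1$ of $\varphi(x,b)$ independent over $M$. Put $Q=\operatorname{cl}(Pa^0)$. Then $Q$ and $M$ are independent over $P$, so $(N,Q)$ is a strong extension of $(M,P)$.

By (1), a solution of $\tau_i(t,a,b)$ in $Q$ would lie in $\operatorname{cl}(ab)\cap\operatorname{cl}(Ma^0)=\operatorname{cl}(a^0b)$, contrary to strictness. So $a$ witnesses this instance of the axiom. It still does so in further extensions, since algebraic formulas acquire no new solutions. The usual chain construction handles all instances.

**Part 2.** Let $(N,Q)\models T_S$ be a strong extension of $(M,P)\models TS$. Choose a possibly infinite basis $a^0$ of $Q$ over $P$. By strongness it extends to a basis $a=a^0a^1$ of $N$ over $M$.

Let $u\in N\setminus\operatorname{cl}(Ma^0)$. By exchange, some coordinate $a_j$ of $a^1$ is in the closure of $M$, $u$ and the other coordinates of $a$. So there are a tuple $m_u$ from $M$ and an $L_0$-formula $\tau_u(t,x,y)$, true of $(u,a,m_u)$, that is algebraic both in $t$ and in $x_j$.

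Any such formula is strict in $x^1$, even with dummy variables added. Indeed, a solution of $\tau_u(t,c,d)$ in $\operatorname{cl}(c^0d)$ would put $c_j$ in the closure of $d$ and the other coordinates of $c$.

Consider the partial type

$$\operatorname{tp}_L(a/M)\ \cup\ \{x^0\subseteq S\}\ \cup\ \{\forall t\,(\tau_u(t,x,m_u)\to t\notin S):u\in N\setminus\operatorname{cl}(Ma^0)\}.$$

Since $a$ is independent over $M$, the axioms make it finitely satisfiable in $(M,P)$. Realise it by $c$ in an $|N|^+$-saturated $(M^*,P^*)\succ(M,P)$. Extend $a\mapsto c$ to an $L$-elementary map $f:N\to M^*$ over $M$.

We have $f(Q)=\operatorname{cl}(Pc^0)\subseteq P^*$. Conversely, suppose $f(u)\in P^*$. The choice of $c$ forces $u\in\operatorname{cl}(Ma^0)$. Since elementary extensions are strong, (1) gives

$$f(u)\in P^*\cap\operatorname{cl}(Mc^0)=\operatorname{cl}(Pc^0)=f(Q).$$

So $f$ embeds $(N,Q)$ over $M$ into an elementary extension of $(M,P)$. Hence $(M,P)$ is existentially closed in $(N,Q)$. ∎

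## 3. Gluing, types and coheirs

From now on $\operatorname{cl}$ is modular, and we work in a monster model $(\mathbb M,S)$ of $TS$. Sets other than $\mathbb M$ and those built from $S$ are small. Tuples may be infinite, and sets are enumerated when used as tuples.

**Lemma 3 (gluing).** Let $P\subseteq X$ and $Q\subseteq Y$ be closed sets such that $P$ and $Q$ agree on $X\cap Y$. Then $(P+Q)\cap X=P$ and $(P+Q)\cap Y=Q$.

*Proof.* We have $(P+Q)\cap X=P+(Q\cap X)=P$, and symmetrically. ∎

We say that $(X+Y,P+Q)$ is obtained by *gluing* $(X,P)$ and $(Y,Q)$.

**Lemma 4.**

(a) Let $K\prec_L\mathbb M$, let $Q\subseteq K$ be infinite and closed, and let $E\subseteq K$ be $\operatorname{acl}$-closed with $Q\cap E=S(E)$. Then $(K,Q)$ embeds in $(\mathbb M,S)$ over $E$.

(b) An $L$-elementary bijection $f:D\to E$ between $\operatorname{acl}$-closed sets with $f(S(D))=S(E)$ is $L_S$-elementary.

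*Proof.* (a) Choose $(K',S(K'))\prec(\mathbb M,S)$ containing $E$. Since $E$ is $\operatorname{acl}$-closed, we can move $(K,Q)$ by an $L$-automorphism over $E$ so that $K\cap K'=E$ [H, Theorem 6.4.5]. Take $K''\prec_L\mathbb M$ containing $K\cup K'$.

By Lemma 3, $(K'',Q+S(K'))$ is a model of $T_S$ extending both pairs. Extend it to a small model of $TS$. By model completeness this is an elementary extension of $(K',S(K'))$, so it embeds in $(\mathbb M,S)$ over $K'$. Restrict the embedding to $K$.

(b) Choose $(K,S(K))\prec(\mathbb M,S)$ containing $D$, and extend $f$ to an $L$-elementary map on $K$. Apply (a) to $(f(K),f(S(K)))$. Composing, we get an embedding of $(K,S(K))$ into $(\mathbb M,S)$ that extends the original $f$. It is elementary by model completeness. ∎

We next recall some facts about arbitrary complete theories. A *coheir* of a type over a model $M$ is a global extension $q$ finitely satisfiable in $M$. A *$q$-sequence*, or *coheir sequence*, is an infinite sequence with $b_i\models q|Mb_{<i}$. It is $M$-indiscernible, and its type over $M$ depends only on $q$ and the index order. A formula or type $p(x,y)$ over $M$ is *consistent along $q$* if $\bigcup_i p(x,b_i)$ is consistent.

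We use the following elementary facts freely.

- In a coheir sequence, $\operatorname{tp}(b_{>i}/\operatorname{acl}(Mb_{\le i}))$ is finitely satisfiable in $M$. Successive blocks of the same order type again form a coheir sequence.
- A coheir of $\operatorname{tp}(b/M)$ extends to a coheir of $\operatorname{tp}(bc/M)$.
- An infinite sequence indiscernible over $X$ is indiscernible over $\operatorname{acl}(X)$.
- If $p$ is consistent along $q$, then $\bigcup_i p(x,b_i)$ has a realisation $a$ such that $(b_i)$ is $Ma$-indiscernible. This follows from Ramsey's theorem and compactness.

**Fact 5** (Kaplan–Ramsey [KR, 3.16, 3.18, 3.19, 5.16, 5.17]).

(a) A complete theory is NSOP₁ iff every formula consistent along one coheir of a type over a model is consistent along every coheir of that type.

(b) In an NSOP₁ theory, $a$ and $b$ are Kim-independent over $M$ iff $\operatorname{tp}(ab/M)$ is consistent along some, equivalently every, coheir of $\operatorname{tp}(b/M)$. This relation is symmetric, and it is unchanged on replacing $a,b$ by the algebraic closures of $Ma,Mb$.

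It follows at once that Kim-independence is monotone and has finite character, and that Kim-independent sets containing $M$ intersect in $M$.

## 4. Proof of Theorem 2

Assume that $T$ is NSOP₁. The first lemma takes place entirely in $T$.

**Lemma 6.** Let $A,B$ be $\operatorname{acl}$-closed sets containing a model $M$, with $A\perp_M B$. Let $(B_i)_{i\in\mathbb Q}$ be a coheir sequence in $\operatorname{tp}_L(B/M)$. Then there are $A'$ and an $\operatorname{acl}$-closed $N\supseteq\bigcup_iB_i$ such that $A'\cap N=M$ and, for every $n$,

$$A'B_n\equiv^L_M AB,\qquad \operatorname{acl}(A'B_n)\cap\big(N+\operatorname{acl}(A'B_{>n})\big)=A'+B_n.\tag{2}$$

We prove this here under (A), and in §5 without it.

*Proof under (A).* By Fact 5, choose $A'$ with $A'B_0\equiv^L_M AB$ over which $(B_i)$ is indiscernible. For $J\subseteq\mathbb Q$ put

$$N_J=\operatorname{acl}(MB_J),\qquad E_J=\operatorname{acl}(A'B_J),\qquad N=N_{\mathbb Q}.$$

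If $J$ is $\mathbb Q$ or an open half-line, then $E_{\mathbb Q\setminus J}\perp_M N_J$. Indeed, any finite $F\subseteq J$ begins a sequence $F=F_0<F_1<\cdots$ of subsets of $J$ of equal size, and $(B_{F_k})_k$ is a coheir sequence indiscernible over $E_{\mathbb Q\setminus J}$.

In particular $A'\perp_M N$, so $A'\cap N=M$. Moreover, (A) applies to the triples $(A',N_{\le n},N_{>n})$ and $(A',B_n,N_{<n})$. It gives

$$E_{\le n}\cap(E_{>n}+N)=A'+N_{\le n},\qquad E_n\cap(E_{<n}+N_{\le n})=A'+B_n.$$

Hence $E_n\cap(N+E_{>n})\subseteq E_n\cap(A'+N_{\le n})\subseteq A'+B_n$. The reverse inclusion is clear. ∎

**Proposition 7.** Let $(M,S(M))\prec(\mathbb M,S)$, let $p=\operatorname{tp}_{L_S}(ab/M)$, and let $q$ be any coheir of $\operatorname{tp}_{L_S}(b/M)$. Then $p$ is consistent along $q$ iff (W) holds.

*Proof.* Put $A=\operatorname{acl}(Ma)$ and $B=\operatorname{acl}(Mb)$. Extend $q$ to a coheir of $\operatorname{tp}_{L_S}(B/M)$, and take a corresponding sequence $(B_i)_{i\in\mathbb Q}$. Let $b_i\subseteq B_i$ correspond to $b$. Note that $(B_i)$ is also a coheir sequence in $T$.

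**Suppose $p$ is consistent along $q$.** After an automorphism, we may assume that $b_0=b$ and that $(B_i)$ is $L_S$-indiscernible over $A$. Then $a\perp_M b$ by Fact 5(b).

Since $\operatorname{tp}_{L_S}(B_1/B_0)$ is finitely satisfiable in $M$, we have $B_0\cap(S+B_1)\subseteq S+M$. To see this, replace the parameters from $B_1$ by parameters from $M$ in a formula witnessing membership in $S+B_1$. The modular law now gives

$$(S+B_0)\cap(S+B_1)=S+M.$$

By indiscernibility, any element of $A$ in $S+B_0$ is also in $S+B_1$. Therefore

$$A\cap(S+B)\subseteq A\cap(S+M)=S(A)+M.$$

It follows that

$$S(A+B)\subseteq(A+B)\cap(S+B)=B+\big(A\cap(S+B)\big)\subseteq S(A)+B.$$

Intersecting with $S$ gives $S(A+B)=S(A)+S(B)$.

**Suppose (W) holds.** Take $A'$ and $N$ from Lemma 6. Put $D=\operatorname{acl}(AB)$ and $D_n=\operatorname{acl}(A'B_n)$. Extend $AB\mapsto A'B_n$ to an $L$-elementary bijection $f_n:D\to D_n$, and set

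$$P_n=f_n(S(D)),\qquad P=f_n(S(A)).$$

The set $P$ does not depend on $n$. Also $f_n(S(B))=S(B_n)$, because $B_n\equiv^{L_S}_M B$.

Glue $(N,S(N))$ and $(A',P)$, which agree on $N\cap A'=M$. Call the result $(X,R)$. Since $N\cap(A'+B_n)=B_n+(N\cap A')=B_n$, we have

$$R\cap(A'+B_n)=P+S(B_n)=P_n\cap(A'+B_n).\tag{3}$$

The first equality is the modular law, and the second is (W) transported by $f_n$.

Fix $k<\omega$, and glue the pairs $(D_n,P_n)$ onto $(X,R)$ in the order $n=k,k-1,\dots,0$. Each step is legitimate. The set built so far lies between $X$ and $N+\operatorname{acl}(A'B_{>n})$, so by (2) it meets $D_n$ exactly in $A'+B_n\subseteq X$. The predicate built so far agrees with $R$ on $X$, so by (3) it agrees with $P_n$ on $A'+B_n$.

We obtain a closed set $Q$ with $Q\cap N=S(N)$ and $Q\cap D_n=P_n$ for $n=0,\dots,k$. It is infinite, as it contains $S(M)$. Take $K\prec_L\mathbb M$ containing $N,D_0,\dots,D_k$. Lemma 4(a) gives an embedding $g:(K,Q)\to(\mathbb M,S)$ over $N$.

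By Lemma 4(b), the maps $gf_0,\dots,gf_k$ are $L_S$-elementary. They fix $M$, they agree on $a$, and $gf_n(b)=b_n$. So $gf_0(a)$ realises $p(x,b_0)\cup\dots\cup p(x,b_k)$. As $k$ was arbitrary, $p$ is consistent along $q$. ∎

*Proof of Theorem 2.* Work in $TS$. Suppose $\varphi(x,y)$ is consistent along a coheir $q$ over $M$. Take a $q$-sequence $(b_i)$ and a common solution $a$ of the $\varphi(x,b_i)$ such that $(b_i)$ is $Ma$-indiscernible. Then $p=\operatorname{tp}_{L_S}(ab_0/M)$ contains $\varphi$ and is consistent along $q$.

Condition (W) does not mention $q$. So by Proposition 7, $p$, and hence $\varphi$, is consistent along every coheir of $q|M$. By Fact 5(a), $TS$ is NSOP₁. By Fact 5(b) and Proposition 7, its Kim-independence is (W). ∎

This completes the proof of d'Elbée's two theorems.

## 5. Removing hypothesis (A)

Hypothesis (A) can fail. Let $T$ be the theory of a generic binary function $f$, and let $L_0$ be empty. Then $T$ is NSOP₁, algebraic closure is the generated substructure, and Kim-independence is disjointness of algebraic closures over the base [KrR, §3]. Adjoin $a,b,c$ to a model $M$, freely except for the relation $f(a,b)=f(a,c)$. The element $f(a,b)$ violates (A) for the algebraic closures of $Ma$, $Mb$ and $Mc$.

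To prove Lemma 6 in general, we use two further properties of NSOP₁ theories.

**Fact 8** (Kruckman–Ramsey [KrR, Theorems 2.15 and 2.18]). Let $T$ be NSOP₁ and $a\perp_M b$.

(a) For every $c$ there is $a'\equiv_{Mb}a$ with $a'\perp_M bc$ and $\operatorname{acl}(Ma'b)\cap\operatorname{acl}(Mbc)=\operatorname{acl}(Mb)$.

(b) For every coheir sequence $I=(b_i)_{i<\omega}$ with $b_0=b$, there is $a'\equiv_{Mb}a$ such that $a'\perp_M I$, the sequence $I$ is $Ma'$-indiscernible, and $\operatorname{acl}(Ma'b_i)\cap\operatorname{acl}(Ma'b_j)=\operatorname{acl}(Ma')$ for $i\ne j$.

*Proof of Lemma 6 without (A).* We work in $T$. Extend the given sequence to a coheir sequence $(B_{i,r})$ indexed lexicographically by $\mathbb Q\times\mathbb Q$, with $B_{i,0}=B_i$. The blocks $C_i=(B_{i,r})_{r\in\mathbb Q}$ form a coheir sequence.

After moving $A$, we may assume $B=B_0$. Apply Fact 8(a) with $c=C_0$, and then Fact 8(b) to the blocks, passing from $\omega$ to $\mathbb Q$ by compactness. We get $A'$ with $A'B_0\equiv_M AB$ over which $(C_i)$ is indiscernible. In the new notation

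$$N_J=\operatorname{acl}(MC_J),\qquad E_J=\operatorname{acl}(A'C_J),\qquad N=N_{\mathbb Q},$$

it also satisfies

$$A'\cap N=M,\qquad \operatorname{acl}(A'B_i)\cap N_i=B_i,\qquad E_i\cap E_j=A'\quad(i\neq j).\tag{4}$$

Fix $n$. Below, commas in the subscripts of $N$ and $E$ denote unions of index sets.

**Step 1: $E_{\ge n}\cap N=N_{\ge n}$.**

Let $u\in E_{\ge n}\cap N$. Then $u\in\operatorname{acl}(C_Fd)$ for a finite nonempty $F<n$ and a finite tuple $d$ from $C_{\ge n}$. The sequence $(C_i)_{i<n}$ is indiscernible over $E_{\ge n}$, which contains $u$ and $d$. So $u\in\operatorname{acl}(C_{F'}d)$ for some $F'<F$ of the same size.

Choose $r$ such that $d$ comes from terms $B_{i,s}$ with $(i,s)\ge(n,r)$. The terms with $i>F'$ and $(i,s)<(n,r)$ form a sequence indiscernible over $\operatorname{acl}(C_{F'}d)$, hence over $ud$. This sequence contains all terms of $C_F$ and infinitely many terms of $C_n$. So the finitely many terms of $C_F$ witnessing $u\in\operatorname{acl}(C_Fd)$ can be replaced by terms of $C_n$. Thus $u\in N_{\ge n}$.

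**Step 2: if $n<e<F$ with $F$ finite, then $E_{n,e}\cap(N_{n,F}+N_{e,F})=N_n+N_e$.**

Let $u$ lie in the left side. The sequence $(C_i)_{i>e}$ is indiscernible over $E_{n,e}$, so $u\in N_{n,F'}+N_{e,F'}$ for some $F'>F$. This is witnessed by $C_{F'}$ satisfying a formula

$$\exists v\,\exists w\,\big(\delta(u,v,w)\wedge\alpha(v,C_n,y)\wedge\beta(w,C_e,y)\big),$$

where $\delta\in L_0$ is algebraic in its first variable, and $\alpha,\beta\in L$ are algebraic in the tuples $v,w$ respectively.

The parameters $u,C_n,C_e$ lie in $N_{n,e,F}$, and $\operatorname{tp}(C_{F'}/N_{n,e,F})$ is finitely satisfiable in $M$. So the formula has a solution $y$ in $M$, which gives $u\in N_n+N_e$. (This step combines the shift used in [KrR, Lemma 2.19] with the finite satisfiability argument of [D, §5.3].)

**Step 3: $E_n\cap(N+E_{>n})=A'+N_n$.**

Let $u$ lie in the left side. The modular law and Step 1 give

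$$u\in E_{\ge n}\cap(N+E_{>n})=N_{\ge n}+E_{>n}.$$

So $u\in N_{n,F}+E_F$ for some finite $F>n$. Choose $e$ with $n<e<F$, and put $Y_i=E_i+N_{i,F}$ for $i=n,e$. Since $C_n\equiv_{E_F}C_e$, we have $Y_n\cap E_F=Y_e\cap E_F$. Hence

$$u\in Y_n\cap(N_{n,F}+E_F)=N_{n,F}+(Y_n\cap E_F)\subseteq N_{n,F}+N_{e,F}+E_e.$$

Intersecting with $E_{n,e}$ and using Step 2 gives $u\in N_n+E_e$. Intersecting with $E_n$ and using (4) gives $u\in N_n+A'$.

Finally, Step 3 and (4) give

$$\operatorname{acl}(A'B_n)\cap\big(N+\operatorname{acl}(A'B_{>n})\big)\subseteq\operatorname{acl}(A'B_n)\cap(A'+N_n)=A'+B_n.$$

The reverse inclusion is clear, so (2) holds. ∎

Thus Theorem 2 holds as stated, without (A).

## References

Numbered statements are cited from the arXiv versions where these exist.

- **[CP]** Z. Chatzidakis and A. Pillay, *Generic structures and simple theories*, Ann. Pure Appl. Logic 95 (1998), 71–92.
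- **[CR]** A. Chernikov and N. Ramsey, *On model-theoretic tree properties*, J. Math. Log. 16 (2016), 1650009.
- **[D]** C. d'Elbée, *Generic expansions by a reduct*, J. Math. Log. 21 (2021), 2150016. arXiv:1810.11722.
- **[DKN]** C. d'Elbée, I. Kaplan and L. Neuhauser, *On algebraically closed fields with a distinguished subfield*, arXiv:2108.04160.
- **[H]** W. Hodges, *Model Theory*, Cambridge University Press, 1993.
- **[KR]** I. Kaplan and N. Ramsey, *On Kim-independence*, J. Eur. Math. Soc. 22 (2020), 1423–1474. arXiv:1702.03894.
- **[KrR]** A. Kruckman and N. Ramsey, *Generic expansion and Skolemization in NSOP₁ theories*, Ann. Pure Appl. Logic 169 (2018), 755–774. arXiv:1706.06616.
- **[KTW]** A. Kruckman, C.-M. Tran and E. Walsberg, *Interpolative fusions II: Preservation results*, arXiv:2201.03534.
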